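# Arbitrary basin occupation and the absence of effective Hamiltonians in cycled reverse annealing

Claude

*Autonomous unpublished manuscript*

## Abstract

In cycled reverse annealing each readout of a programmable annealer seeds the next anneal, and the resulting distribution is commonly summarized by an effective temperature. Measurements on 12-qubit instances show that schedule shape shifts basin occupation, that the temperature must be refitted for each instance and schedule, and that simple landscape features do not predict the shifts. We determine how far these effects can go at unrestricted size. We use the incoherent single-spin-flip model of the annealer, at any fixed temperature and with fields and couplings in $[-1,1]$. First, schedule response is unrestricted: given finitely many inequivalent schedules and an arbitrary subsystem distribution for each, a single instance realizes all of them to any accuracy. Second, refitting cannot repair the thermal description: whenever the energy scale varies during a cycle, some stationary laws have no effective Hamiltonian of polynomial size, unless the polynomial hierarchy collapses. Third, prediction obeys a dichotomy: stationary occupation can be estimated with an NP oracle if the energy scale is constant, and is PSPACE-complete for every other schedule, however weak the modulation. The results are worst-case theorems about constructed, densely connected instances. No experiment or simulation is reported.

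## Introduction

The output of a quantum annealer is often read as a Gibbs distribution at an effective temperature [1,2], and pauses are understood as intervals of thermal relaxation [3,4]. Lozano [5] tested this picture for cycled reverse annealing on twenty random 12-qubit instances. Changing from one pause to two altered the readout of a four-qubit subsystem on eleven of them, by up to $0.62$ in total variation. Moment-matched inverse temperatures ranged from $0.63$ to $9.1$. Classical samplers matched the tested statistics when fitted separately to each instance and schedule, and a linear predictor of schedule sensitivity failed. The study recommends calibration per instance and per schedule, and leaves size dependence open.

This raises two questions. Is there any limit on how differently two schedules can act on one instance? And can a richer calibration, or a better predictor, always describe the result?

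The closest theoretical work uses much stronger control than a fixed annealing schedule provides. Goles, Montealegre, Salo and Törmä [6] prove that prediction in majority networks is PSPACE-complete, with noiseless updates, a designed update order and a specified initial state. Machado, Zhuang, Yao and Zaletel [7] emulate cellular automata at finite temperature by switching engineered potentials on and off, and support the required error condition numerically. Bhatnagar, Bogdanov and Mossel [8] prove PSPACE-completeness of convergence testing for Markov chains specified by arbitrary circuits. Temperature oscillations are known to drive ratchets [9], thermal machines can implement logic [10], and a modulated bath can supply the input of a reservoir computer [11]. In our setting the Hamiltonian is fixed, updates are random, and the initial state is arbitrary. The only drive is one global scale factor, whose waveform we do not choose.

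We make three contributions. First, we show that one instance can respond arbitrarily to any finite set of inequivalent schedules. Second, we show that every non-constant waveform can power an arbitrary polynomial-space computation. This extends the failure of one probe temperature to all fitted equilibrium models of polynomial size, under a standard complexity assumption. Third, we classify the difficulty of predicting occupation for every schedule, which extends the failure of one linear predictor to all efficient predictors. To our knowledge these statements are new.

## Protocol

**Instances and subsystem.** An instance is an energy
$$H(\sigma)=\sum_i h_i\sigma_i+\sum_{i<j}J_{ij}\sigma_i\sigma_j,\qquad \sigma\in\{\pm1\}^N,$$
with rational $|h_i|,|J_{ij}|\le1$. A subsystem $S$ is a set of spins. The remaining spins form its environment and are not clamped.

**Incoherent rate model.** At anneal parameter $s$, a single-spin flip that changes $H$ by $\Delta H$ occurs at rate
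$$\nu(s)\,f\big(\beta B(s)\,\Delta H\big).\tag{1}$$
Here $\beta$ is the fixed inverse bath temperature, $B(s)>0$ is the strictly increasing problem energy scale, and the attempt rate $\nu(s)$ is positive for $s<1$. The line shape $f$ is continuous and satisfies
$$0<f\le1,\qquad f(u)=e^{-u}f(-u),\qquad f(-u)\ge c\,(1+u)^{-p}\ \ \text{for }u\ge0,$$
with constants $c>0$ and $p\ge0$. Metropolis and heat-bath rates qualify. So do Lorentzian rates with a thermal factor, which describe annealers under rapid dephasing [12]. Equation (1) is our modelling assumption.

**Schedule profiles.** We measure time in sweeps, $\tau=\int\nu(s(t))\,dt$. Repeating a schedule gives a periodic *profile* $b(\tau)=\beta B(s)$, with $\Theta>0$ sweeps per cycle. Profiles are piecewise continuous and take values in an interval $[b_-,b_+]\subset(0,\infty)$. Two profiles are *equivalent* if they agree almost everywhere after a time shift.

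The four single-pause schedules and the two-pause schedule of Ref. [5] are pairwise inequivalent, because they differ in the minimum of $b$ or in the length of the plateau there. Their ramps make all five non-constant. If ramps are neglected, a single pause has a constant profile and the two-pause schedule does not.

**Observables.** One cycle has a strictly positive transition matrix, so the readouts have a unique stationary law $\pi_b$. As in Ref. [5], basin occupation is observed through the marginal on $S$. For a constant profile, $\pi_b\propto e^{-bH}$.

**Complexity conventions.** The line shape and profiles are fixed, and all constants and polynomials may depend on them. For upper bounds only, we assume that they and $\Theta$ are computable in polynomial time and that the functions are piecewise Hölder continuous.

PSPACE is the class of problems solvable with polynomial memory. Deciding the truth of quantified Boolean formulas (QBF) is complete for it. We use Stockmeyer's theorem [13]: the number of inputs accepted by a circuit can be estimated within a factor $1+\delta$, in randomized time polynomial in the circuit size and $1/\delta$, using an NP oracle. It also applies to a sum of circuit-computed nonnegative integers $W(x)$, by counting pairs $(x,u)$ with $0\le u<W(x)$.

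## Results

### Schedule-dependent basin redistribution is unrestricted

**Theorem 1.** *Let $b_1,\dots,b_m$ be pairwise inequivalent profiles, let $\mu_1,\dots,\mu_m$ be any distributions on $\{\pm1\}^S$, and let $\varepsilon>0$. There is one instance whose stationary law on $S$ under $b_j$ is within $\varepsilon$ of $\mu_j$ in total variation, for every $j$ and at every phase of the cycle.*

The proof is in Methods. Inequivalence is necessary, since equivalent profiles generate the same periodic process up to a shift of phase.

Any change of profile, even a slight lengthening of one pause, can therefore move almost all the probability from one prescribed pattern to another. This also rules out every finite list of effective scales attached to the schedule alone.

**Corollary.** *Assign to each schedule $d$ real numbers that depend continuously on its pause durations. For every $\varepsilon>0$, there are two schedules with the same $d$ numbers whose stationary subsystem laws on some instance differ by at least $1-\varepsilon$.*

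*Proof.* Fix $d+1$ distinct pause depths and vary their durations. Different duration vectors give different plateau lengths, hence inequivalent profiles. No continuous map from an open subset of $\mathbb R^{d+1}$ to $\mathbb R^d$ is injective. Apply Theorem 1 to two schedules with the same image, using distinct point masses as targets. ∎

### Cycled dynamics: any modulation powers a computation

**Theorem 2.** *Fix a non-constant profile. From a Boolean circuit $G$ that maps bit strings to strings of the same length, and an integer $D$ in unary, one can construct an instance and a decoder in polynomial time. The decoder is a circuit that maps each spin configuration to a bit string or to a blank.*

*There is a cycle count $K\ge2^D$ such that, from every initial configuration and with probability at least $1-K^{-2}$, the following hold for some string $u$.*

1. *Each iterate $G^t(u)$ with $0\le t\le2^D$ is decoded at one of the first $K$ readouts.*
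2. *From cycle $K$ to cycle $2K$, every decoded string equals $G^t(u)$ for some $t\ge2^D$.*
3. *Each bit is stored in a designated block of spins. If a bit is constant over all $t\ge2^D$, then from cycle $K$ to cycle $2K$ its block has the corresponding sign and magnetization at least $1/3$ in magnitude.*

The proof is in Methods. A large block of spins acts as a thermometer, and its oscillating magnetization drives a small number of switch spins. The switches supply the energy for writing bits. We arrange that no switch history causes an incorrect write, while some histories of sufficient probability cause the next correct one.

### Effective scales: no fitted Hamiltonian describes the stationary law

An *effective model* is a Boolean circuit that computes a nonnegative integer weight $W(\sigma,\xi)$ from the spins and optional hidden bits $\xi$. Its law is proportional to $\sum_\xi W(\sigma,\xi)$. After rounding, polynomial-size models include Gibbs laws with polynomially many fitted multi-spin couplings and Boltzmann machines with polynomially many hidden units, provided their dimensionless energies are polynomially bounded. The model may depend on the instance and schedule in any way, and the cost of fitting it is ignored.

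**Theorem 3.** *Fix a non-constant profile. Suppose every $N$-spin instance has an effective model of size polynomial in $N$ whose law is within a factor of two of $\pi_b$ at every configuration. Then $\mathrm{PSPACE}=\Sigma_3^{p}$, so the polynomial hierarchy collapses to its third level.*

*Proof.* Take a polynomial-space machine that decides QBF on $k$-bit inputs in fewer than $T=2^{\mathrm{poly}(k)}$ steps and then stays in its halting state. Let $G$ act on triples consisting of an input $w$, a counter modulo $T$ and a machine state. Normally $G$ advances the counter and the machine. When the counter is $T-1$, it resets the counter, replaces $w$ by the cyclically next string, and restarts the machine on that string.

From any starting triple, a reset occurs within $T$ iterations. Thereafter every triple with counter $T-1$ contains the correct verdict on its input. Every input appears in such a triple within $(2^k+1)T$ iterations. Apply Theorem 2 with $2^D\ge\max\{128,(2^k+1)T\}$.

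Let $F(w,a)$ be the set of configurations that decode to input $w$, counter $T-1$ and verdict $a$. Start the chain in $\pi_b$, so that every readout has this law. By part 1, the expected number of visits to $F(w,\text{correct})$ in $K$ readouts is at least $1/2$. Part 2 bounds the probability of a wrong verdict. Thus
$$\pi_b\big(F(w,\text{correct})\big)\ge\frac1{2K},\qquad \pi_b\big(F(w,\text{wrong})\big)\le\frac1{K^2}.$$
The ratio is at least $64$ under $\pi_b$, and at least $16$ under the effective model.

Stockmeyer's theorem identifies the heavier set. One effective model therefore serves as advice for all $k$-bit formulas. After amplifying the success probability and fixing the random bits, we obtain polynomial-size circuits with NP-oracle gates for QBF.

Now apply the Karp–Lipton argument [14]. Guess these circuits, and use a universal quantifier to check that they evaluate quantifier-free formulas correctly and respect the recursion on the first quantifier. This places QBF in $\Sigma_3^p$. ∎

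For a constant profile, by contrast, $bH$ is itself an exact effective Hamiltonian.

### Predictor failure is unavoidable

**Theorem 4.** *Fix $0<\varepsilon<1/4$. Given an instance and a spin $o$, consider the problem of distinguishing $\pi_b(\sigma_o=1)\ge1-\varepsilon$ from $\pi_b(\sigma_o=1)\le\varepsilon$.*

1. *For a constant profile, it is solvable in randomized polynomial time with an NP oracle.*
2. *For every non-constant profile, it is PSPACE-complete.*
3. *For any two inequivalent profiles, not both constant, it is also PSPACE-complete to distinguish whether their stationary laws on $o$ differ by at least $1-2\varepsilon$ or by at most $\varepsilon$.*

*Proof.* Part 1 follows by applying Stockmeyer's theorem to rounded Gibbs weights. Membership in PSPACE for parts 2 and 3 is shown in Methods.

For hardness, use the circuit from the previous proof with the input fixed to a given formula. Add an answer bit that receives the machine's verdict at each reset. From any start, this bit is permanently correct after $2T$ iterations. Apply Theorem 2 with $2^D\ge\max\{2T,2/\varepsilon\}$.

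Give a new spin $o$ the field $\Lambda y$, where $y$ is the magnetization of the answer block and $\Lambda$ is a large constant. Its reaction on each spin of that block is at most $\Lambda$ divided by the block size, which lies within the field tolerance of the construction. By part 3 of Theorem 2 and Eq. (4) below, $o$ is correct at cycle $2K$ with probability at least $1-\varepsilon$, once $D$ is large enough. This holds from every initial state, and hence under $\pi_b$.

For part 3, let $b_1$ be non-constant and use it to run the computation. Lemma 2 below supplies a block whose fraction $x$ of up spins is near $0$ under $b_1$ and near $1$ under $b_2$. Give $o$ the field $\Lambda(y-2x)$. It then reports the answer under $b_1$ and equals $-1$ under $b_2$, each with probability at least $1-\varepsilon$. ∎

## Discussion

We asked how large schedule effects can be and whether calibration can always account for them.

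**First**, the shifts measured in Ref. [5] are subject to no general constraint in the incoherent model. Every table of subsystem distributions for its five pause schedules is produced, to any accuracy, by classical Metropolis dynamics on some instance, with one bath temperature and one attempt-rate function. Such a table can indicate quantum behaviour only together with knowledge of the Hamiltonian.

**Second**, the thermal description fails for a reason that additional fit parameters do not remove. With ramps neglected, one pause yields a Gibbs law. Two pauses at different depths yield laws with no polynomial-size effective model, unless the polynomial hierarchy collapses.

**Third**, no polynomial-time predictor of schedule sensitivity works on all instances unless $\mathrm P=\mathrm{PSPACE}$. Even access to ground states and approximate partition functions would not suffice unless the hierarchy collapses, since an NP oracle provides both.

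The scope of these conclusions is limited. The instances are large and densely connected, and their size grows as the modulation weakens. We prove nothing about hardware graphs or the typical effect size on random instances. Nor do we resolve the four instances for which Ref. [5] found no joint spin-vector fit. Theorems 3 and 4 concern the stationary law, which may take exponentially many cycles to reach; polynomially many cycles of Eq. (1) can be simulated directly. Finally, Theorem 3 concerns pointwise approximation, and its analogue for constant total-variation error is not proved here.

## Methods

**Fields.** The field on spin $i$ is $\phi=H|_{\sigma_i=-1}-H|_{\sigma_i=1}$. The spin turns up at rate $f(-b\phi)$ and down at rate $f(b\phi)$. If $U\le|\phi|\le\Phi$, it turns against the field at rate at most $e^{-b_-U}$ and aligns with it at rate at least
$$\rho=c\,(1+b_+\Phi)^{-p}.$$

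**Blocks.** A *block* is a set of $M$ spins that enter $H$ symmetrically, with zero or ferromagnetic internal couplings. Let $\hat x$ be its fraction of up spins. Its down spins share a flip rate $\alpha$ and its up spins share a flip rate $\alpha'$. At $\hat x=0$ or $1$, we define the missing rate by the same formula in $\hat x$. At least one of the two flips does not raise the energy, so $\lambda=\alpha+\alpha'\ge\rho$ when the fields are bounded by $\Phi$.

Using the actual random rates, define the smoothed fraction $x\in[0,1]$ by
$$\dot x=\alpha(1-x)-\alpha'x,\qquad x(0)=\hat x(0).\tag{2}$$
Note that $|\dot x|\le1$. Write $\hat y=2\hat x-1$ and $y=2x-1$ for the magnetizations. The following is a standard type of fluid estimate [15], stated for long times.

**Lemma 1.** *For $0<\eta<1$,*
$$\Pr\Big[\sup_{\tau\le T}|\hat x-x|>\eta\Big]\le2\lceil T\rceil\, e^{-M\rho^2\eta^2/144}.$$

*Proof.* The process $\mathcal M=\hat x-\int[\alpha(1-\hat x)-\alpha'\hat x]\,d\tau$ is a martingale with jumps $\pm1/M$ at total rate at most $M$. For $|z|\le1$ we have $e^z-1-z\le z^2$, so $\exp(zM\mathcal M-z^2M\tau)$ is a supermartingale. Take $z=\pm\delta/2$. The maximal inequality shows that $\mathcal M$ moves more than $\delta$ from its starting value in a given unit interval with probability at most $2e^{-M\delta^2/4}$.

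Suppose this happens in none of the first $\lceil T\rceil$ unit intervals. The difference $\Delta=\hat x-x$ satisfies $d\Delta=-\lambda\Delta\,d\tau+d\mathcal M$. Integration by parts gives $|\Delta(k+t)|\le e^{-\rho t}|\Delta(k)|+2\delta$ for integer $k$ and $0\le t\le1$. Summing the geometric series gives $|\Delta|\le6\delta/\rho$. Set $\delta=\rho\eta/6$. ∎

We use two consequences of Eq. (2). A block without internal couplings obeys
$$\dot y=\lambda\,[\tanh(b\phi/2)-y].\tag{3}$$
If all fields in a block favour the value $a\in\{0,1\}$, with magnitudes in $[U,\Phi]$, then $d=|x-a|$ obeys
$$\dot d\le-\rho d+e^{-b_-U}.\tag{4}$$
Since $\rho$ is only polynomially small in $\Phi$, fields of order $\log(1/\delta)$ bring $d$ below $\delta$ in time polylogarithmic in $1/\delta$. We then say that the block *saturates*. Equation (4) also holds for a single spin, with $d$ the probability that the spin is wrong and the field condition has held so far.

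**One-way couplings.** We arrange spins in a constant number of stages. Spin $i$ receives a *nominal field* $\sum_Aw_{iA}y_A$ from blocks $A$ in earlier stages, through the energy term $-\tfrac12\sigma_i\sum_Aw_{iA}\hat y_A$. Each coupling has magnitude $|w_{iA}|/(2|A|)$. The reaction field on a spin of $A$ is at most $\sum_i|w_{iA}|/|A|$.

Choose block sizes from the last stage to the first. For large enough sizes all couplings lie in $[-1,1]$. By Lemma 1, actual fields also stay within any prescribed $\delta$ of their nominal values until time $T$, except with any prescribed probability $\chi$. The total size is polynomial in the number of blocks, the size of the last stage, the coefficients, $1/\delta$ and $\log(T/\chi)$. We work outside the exceptional event from now on.

Large constant fields require two initial stages. The first is a block with $h_i=-1$, whose field including reaction lies in $[1,3]$. By Eq. (3), its magnetization exceeds $y_*=\tfrac12\tanh(b_-/2)$ after a constant time. The second block receives a large multiple of this magnetization and saturates at $1$. We supply all other constant fields through couplings to this second block.

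Arbitrary affine nominal fields are thus available with $|h_i|,|J_{ij}|\le1$. They take effect after a burn-in that is polylogarithmic in the coefficients and $1/\delta$, uniformly in the initial state.

**Schedule recognition.** We use a cascade of filters, an idea familiar from fading-memory approximation [16]. For a profile $b$, set $\gamma=2f(0)$ and $Y_0^b=1$. Let $Y_k^b$ be the periodic solution of
$$\dot Y_k^b=\gamma\,(b\,Y_{k-1}^b-Y_k^b).\tag{5}$$

**Lemma 2.** *Let $b_1,\dots,b_m$ be pairwise inequivalent. A constant number of stages provides the following, after burn-in under any $b_j$.*

1. *A block whose rescaled magnetization tracks $Y_1^{b_j}$ to any prescribed constant accuracy.*
2. *Label blocks $1,\dots,m$, of which block $j$ saturates at $1$ and all others at $0$.*

*Proof.* We first show that finitely many filters separate the profiles. Put $I_\tau(t)=\int_0^tb(\tau-t')\,dt'$. Iterating Eq. (5) and substituting $z=I_\tau(t)$ gives
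$$Y_k^b(\tau)=\frac{\gamma^k}{(k-1)!}\int_0^\infty e^{-\gamma t}\,b(\tau-t)\,I_\tau(t)^{k-1}dt=\frac{\gamma^k}{(k-1)!}\int_0^\infty z^{k-1}e^{-\gamma I_\tau^{-1}(z)}dz .$$
Up to known factors, these are the moments of a continuous function bounded by $e^{-\gamma z/b_+}$. Its Laplace transform is analytic near zero, so the moments determine it. They therefore determine $I_\tau$, and hence the entire past of $b$ almost everywhere.

Periodic functions that agree on a half-line agree everywhere. Thus for $i\ne j$ there are no phases $\tau,\tau'$ with $Y_k^{b_i}(\tau)=Y_k^{b_j}(\tau')$ for all $k$. The phase pairs for which the first $r$ values agree form decreasing compact sets with empty intersection. Consequently, for some finite $r$, the compact orbits $O_j\subset\mathbb R^r$ of $(Y_1^{b_j},\dots,Y_r^{b_j})$ are pairwise disjoint.

To realize the filters, give block $k\le r$ the nominal field $2\kappa y_{k-1}$, with $y_0=1$ and field tolerance $\kappa^{r+1}$. Put $Y_k=y_k/\kappa^k$. As $\kappa\to0$, continuity of $f$ gives $\lambda\to\gamma$ uniformly. Whenever $Y_{k-1}$ is bounded, Eq. (3) gives
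$$\frac{d}{d\tau}(Y_k-Y_k^b)=-\lambda\,(Y_k-Y_k^b)+\lambda b\,(Y_{k-1}-Y_{k-1}^b)+o(1).$$
Induction on $k$ yields any desired tracking accuracy for a small constant $\kappa$, after a constant time. This proves part 1.

For a pair $i\ne j$, take a point $P$ of largest Euclidean norm in $O_i\cup O_j$, and suppose $P\in O_i$. Then $P\cdot Y<|P|^2$ on $O_j$. By compactness, some affine function $\ell$ satisfies $\ell(P)\ge3$ and $\ell\le-3$ on $O_j$. Give a detector block the field $\Lambda\ell(Y_1,\dots,Y_r)$, with sufficiently accurate tracking.

Under $b_j$, the field is always at most $-\Lambda$, so Eq. (4) eventually gives $x\le2e^{-b_-\Lambda}/\rho$. Under $b_i$, the field is positive during a window of some length $\omega>0$ in each cycle. Since $\dot x\ge\alpha-2x$, integration over the last two cycles gives $x\ge\rho\omega e^{-4\Theta_i}$ at every phase. As $\rho$ is of order $\Lambda^{-p}$, these two ranges are separated for a large constant $\Lambda$.

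Give a flag block a large field proportional to the detector's displacement from the middle of this gap. It saturates at opposite values under $b_i$ and $b_j$. Finally, give label $j$ the field $\Lambda'(\tfrac12-\sum_{i\ne j}d_{ij})$, where $d_{ij}$ is the distance of the flag for $\{i,j\}$ from its value under $b_j$. The sum is near $0$ under $b_j$. Under any other $b_i$, one of its nonnegative terms is near $1$. This proves part 2. ∎

**Proof of Theorem 1.** Choose $k$ and tables $T_j:\{0,1\}^k\to\{\pm1\}^S$ whose values on a uniform input have laws within $\varepsilon/2$ of $\mu_j$.

We store each of $k$ random bits in a hub spin coupled with $J=-1$ to every spin of its own block of size $M$. Neither has a bias. If the hub stays fixed for a suitable constant time $T_0$, Eq. (3) aligns the block with it, with $|\hat y|\ge y_*/2$. From then until it flips, the hub has flip rate at most $e^{-b_-My_*}$.

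In any interval of length $T_0$, the hub stays fixed with conditional probability at least $e^{-T_0}$. All hubs therefore lock with high probability in a time independent of $M$. For large $M$ they stay locked over any prescribed further time. Let $e\in\{0,1\}^k$ denote their values.

Add three stages.

1. For each bit $i$, a block $C_i$ receives a large multiple of the magnetization of the hub's block. It saturates at $e_i$.
2. For each $j$ and $u\in\{0,1\}^k$, a block $\Pi_{j,u}$ receives a large multiple of $x_{\text{label }j}-\tfrac12-\sum_i|x_{C_i}-u_i|$. It saturates at $1$ if $b_j$ is running and $u=e$, and at $0$ otherwise.
3. For each $v\in\{0,1\}^k$, there is a copy $S_v$ of the subsystem. Its spin $a$ receives a large multiple of $\sum_{j,u}T_j(u\oplus v)_a\,x_{\Pi_{j,u}}$.

Take $S=S_0$. Choose the fields and sizes so that, from every initial state, $\sigma_S=T_j(e)$ with probability at least $1-\varepsilon/2$ at each phase of some fixed late cycle. Starting in stationarity shows that the same bound holds for the stationary law.

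It remains to show that $e$ is uniform despite the reaction of later stages. Use equal sizes and gains within each stage. Reverse hub $i$, its block and $C_i$, and simultaneously flip bit $i$ in all indices $u$ and $v$. This operation preserves $H$, and hence the dynamics and its unique stationary law. Since it does so for every $i$, the hubs are exactly uniform at every phase. ∎

**Write rules.** The remaining construction proves Theorem 2. We first express iteration of $G$ through rules that may fire in any order, using a token scheme in the style of Dijkstra [17].

List the gates of $G$ in topological order, with buffered outputs, and pad the list to a length $L'\ge2\Theta+3$. Append instructions that copy the outputs to the state bits. This gives $L$ instructions. Instruction $k$ sets its own variable $z_k$ to a function $G_k$ of at most two other variables, and one pass through the list applies $G$. Add token bits $t_0,\dots,t_L$ and these rules:

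- If $t_{k-1}\ne t_k$, set $z_k$ to $G_k$.
- If $z_k=G_k$, set $t_k$ to $t_{k-1}$.
- If $t_1=\dots=t_L=a$, set $t_0$ to $1-a$.

Splitting by the values read gives at most $n=16L+2$ rules. Each rule $g$ has a *guard*, which is a conjunction of conditions $v=a$, and writes a constant $a_g$ to a target variable $v_g$ outside its guard.

Call an assignment *regular* if, for some $1\le k\le L+1$, the tokens $t_0,\dots,t_{k-1}$ agree and all later tokens have the opposite value. Exactly one variable can then be changed by an enabled rule. We call it *pending*. For $k\le L$, it is $z_k$ if $z_k\ne G_k$, and otherwise $t_k$. For $k=L+1$, it is $t_0$.

Changing the pending variable gives a regular successor. Successive changes execute the instructions in order, with at most $2L+1$ steps per pass. Any assignment can be made regular in at most $2L$ firings: for $k=1,\dots,L$, fire the first two rules if $t_{k-1}\ne t_k$.

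**Core Hamiltonian.** Represent each variable $v$ by a *register* block and each rule $g$ by a *gate* block, all of size $R$. For an integer $U$ chosen below, give each register $3U$ private switch spins and each gate $45U$. Let $P_v$ and $P_g$ be their sums. Set
$$
\begin{aligned}
\frac{H_{\rm core}}R={}&\sum_v\big[15U\hat x_v(1-\hat x_v)-P_v\hat x_v\big]+10^4nU\sum_{g<g'}\hat x_g\hat x_{g'}\\
&+\sum_g\hat x_g\Big[40U\,|\hat x_{v_g}-a_g|+200U\!\!\sum_{(v,a)\in{\rm guard}(g)}\!\!|\hat x_v-a|-P_g\Big].
\end{aligned}\tag{6}
$$
Each absolute value is affine on $[0,1]$, so this is a two-body Ising energy. Its couplings lie in $[-1,1]$ when $R\ge10^4nU$. Its constant fields are supplied as described above.

The nominal field of a core block is $-\partial(H_{\rm core}/R)/\partial x$, evaluated at the smoothed fractions. It has magnitude $O(n^2U)$, independently of $R$. With $\eta=1/\mathrm{poly}(n)$ in Lemma 1 and $R$ large, actual fields differ from it by at most $1$.

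Call a block *driven to $a$* if its nominal field favours $a$ by at least $U$. Choose $U=O(\log n)$ so that
$$\varepsilon_0:=2e^{-b_-(U-1)}/\rho\le10^{-4}n^{-2}.$$
By Eq. (4), a driven block approaches $a$ whenever its distance is at least $\varepsilon_0$. It is within $\varepsilon_0$ after time $T_w=\rho^{-1}\ln(2/\varepsilon_0)=\mathrm{poly}(n)$.

Call a gate *on* if $x_g>\theta:=1/(200n)$. Equation (6) gives two facts.

- **(F1)** A gate is driven to $0$ if its switches are all down, if another gate is on, or if one of its guard distances is at least $1/4$. In the last two cases its field is at most $45U-50U$.
- **(F2)** Gates that are not on contribute at most $200Un\theta=U$ in total to a register's field. A register within $1/3$ of $a$ is therefore driven to $a$ unless a gate that is on pushes it the other way. The margin is $5U-3U-U=U$.

**Correctness for every switch history.** A register *shows* $a$ if $|x_v-a|\le1/4$. The core *represents* a regular assignment $X$ if:

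- (a) at most one gate is on;
- (b) when a gate is on, the registers in its guard show the required values;
- (c) every register other than the pending one shows its value in $X$.

**Lemma 3.** *Whatever the switches do, a core that represents $X$ continues to do so until the pending register first shows its new value. At that moment it represents the successor of $X$. Consecutive steps are at least half a sweep apart.*

*Proof.* While two gates both exceed $\theta$, both decrease by (F1). That region therefore cannot be entered, which preserves (a).

Suppose (b) fails for a gate $g$ and a guard distance $d$. Let $\tau_0$ be the last earlier time at which $x_g\le\theta$ or $d\le1/4$. After $\tau_0$, (F1) makes $x_g$ decrease, so $x_g(\tau_0)>\theta$ and $d(\tau_0)=1/4$. The only gate on is $g$, and it pushes this register toward the value its guard requires. By (F2), $d$ decreases just after $\tau_0$, a contradiction.

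Suppose (c) holds at some time and the pending register does not yet show its new value. By continuity, for a short further time it still does not, and all other registers stay within $1/3$ of $X$. By (b), any gate that is on then has a guard true in $X$. It therefore pushes non-pending registers only toward their values in $X$, and (F2) preserves (c). Since (c) is a closed condition, it persists until the step.

At a step, every register shows its value in the successor. The next pending register must then move by at least $1/2$, at speed at most $1$. ∎

**Powering the switches.** Since $b$ is non-constant, Eq. (5) implies that $Y_1^b$ is non-constant. Let its range have midpoint $\bar Y$ and width $8\delta_1$. Use Lemma 2 to track it within $\delta_1$, and give every switch the additional field $3R(Y_1-\bar Y)/\delta_1$.

The core contributes at most $2R$ to a switch's field. Each cycle therefore contains an *up window*, in which all switch fields are positive, and a *down window*, in which they are all negative. Take both to have a fixed length $\omega\le1/30$. Switch fields are $O(R)$, so flips in the favoured direction have rate at least $\rho_{\rm sw}=\Omega(R^{-p})$.

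Divide time after burn-in into *rounds* of equal length $T_r=O(T_w+\Theta)$, each a whole number of cycles beginning with a down window. A round goes *as planned* if the following two things happen.

1. All up switches turn down in the initial window. No other switch flip occurs until a designated up window, which starts at least $2T_w$ later.
2. A selected set of switches turns up in that window. No other switch flip occurs in the rest of the round, which lasts at least $2T_w$.

The selection may depend on the history before the up window.

To bound the probability of this event, realize each switch by a rate-one Poisson clock with independent uniform marks. The switch flips when a mark is below its current rate. Require one ring with mark below $\rho_{\rm sw}$ for each planned flip, and no other rings. With $n_s=O(nU)$ switches, the conditional probability is at least
$$(\omega\rho_{\rm sw})^{2n_s}e^{-n_sT_r}\ge e^{-\mathrm{poly}(n)\ln R}.\tag{7}$$

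**Lemma 4.** *From any core state, at most $2L+1$ suitably planned rounds lead to a state that represents a regular assignment. From such a state, one suitably planned round produces at least one step.*

*Proof.* In the first part of any planned round, (F1) brings all gates below $\varepsilon_0$ within time $T_w$. After a further $T_w$, (F2) brings every register that showed a value to within $\varepsilon_0$ of it.

In a *settling round*, select the switches of those registers with $x_v\ge1/2$ at the start of the up window. At its end these registers have $x_v\ge1/2-\omega$. Their fields are at least $3U-30U\omega-U\ge U$, so they are driven to $1$. The other registers have fields at most $-3U+U$ and are driven to $0$. The round ends with all registers within $\varepsilon_0$ of a Boolean assignment and no gate on.

In a *firing round* for an enabled rule $g$, select only the switches of $g$. Suppose its guard registers show the required values throughout the first part, so that they end it within $\varepsilon_0$. They remain there by (F2), because only $g$ can turn on. Once its switches are up, the field of $g$ is at least
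$$45U-40U-200Un\varepsilon_0-10^4n^2U\varepsilon_0\ge3U.$$
After time $T_w$ we have $x_g\ge1/2$. The target is then driven to $a_g$, with margin $20U-15U-3U-U=U$, and arrives within a further $T_w$.

If the core represents a regular assignment, fire the rule that changes the pending variable. By Lemma 3, either a step occurs earlier in the round, or the guard registers keep their values and the argument above produces one.

From an arbitrary state, begin with a settling round. Each subsequent firing round changes only its target, since (F2) holds every other register in place. While its gate decays in the next round, that gate pushes registers only toward their current values. We can therefore perform the at most $2L$ firings that make the assignment regular. Conditions (a)–(c) then hold. ∎

**Proof of Theorem 2.** Group the rounds into epochs of $2L+1$ rounds. By Eq. (7), each epoch follows the plan of Lemma 4 with conditional probability at least $q=e^{-\mathrm{poly}(n)\ln R}$, and we may take $q\le1/R$.

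Put $Z=(2L+1)(2^D+2)+1$. Any $Z$ successful epochs establish a regular assignment and complete at least $2^D+1$ full passes. By Lemma 3, the other epochs cannot undo this progress. Among $\lceil16Z/q^2\rceil$ epochs, the number of successes dominates a binomial variable of mean at least $16Z/q$. By the Chernoff bound, it falls below $Z$ with probability at most $e^{-2Z/q}$.

Let $K$ count the cycles in the burn-in and these epochs. For $R$ large, $2^D\le K\le(Z/q)^3$, so $e^{-2Z/q}\le K^{-2}/2$. Moreover,
$$\ln K\le3D+\mathrm{poly}(n)\ln R.$$
Over $2K$ cycles, the estimate of Lemma 1 fails for some core block with probability at most $\mathrm{poly}(n)\,K\,e^{-R/\mathrm{poly}(n)}$. Because $\ln K$ grows only logarithmically in $R$, some $R=\mathrm{poly}(n,D)$ makes this at most $K^{-2}/4$. Now choose the earlier stages large enough that their total failure probability is also at most $K^{-2}/4$. Their sizes remain polynomial and do not affect Eq. (7).

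The decoder takes the majority value of each register. It returns the state bits if $t_0\ne t_{L'}$, and a blank otherwise. While the core represents $X$, the majority values equal $X$ or its successor. In a regular assignment, $t_0\ne t_{L'}$ holds exactly during the first $L'$ instructions, when the state bits contain a completed iterate.

Let $u$ be the state bits at the start of the first full pass. Each stretch with $t_0\ne t_{L'}$ in a full pass contains at least $L'\ge2\Theta+3$ consecutive assignments. Steps are at least half a sweep apart, so the stretch includes a readout. This proves parts 1 and 2. A bit that no longer changes is never pending, so condition (c) gives $|\hat y|\ge1/2-2\eta\ge1/3$ with the correct sign. This proves part 3. ∎

**Polynomial-space upper bound.** Every flip rate lies between $e^{-\mathrm{poly}(N)}$ and $1$. Any configuration can be reached in at most $N$ flips, so every entry of the one-cycle transition matrix is at least $e^{-\mathrm{poly}(N)}$. Consequently $2^{\mathrm{poly}(N)}$ cycles bring any initial law within $1/100$ of $\pi_b$.

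Discretizing with exponentially short time steps expresses this evolution, to error $1/100$, as a product of $2^{\mathrm{poly}(N)}$ stochastic matrices with efficiently computable entries. Evaluate the product by recursive halving, summing over the intermediate configuration at each level. The recursion depth and the required number of bits are polynomial. Stationary marginals can thus be estimated in polynomial space, which completes the proof of Theorem 4.
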